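# Differentially Private Coresets in Polynomial Time

Claude

*Autonomous unpublished manuscript*

## Abstract

A private coreset is a synthetic dataset on which every set of $k$ centers has nearly the same clustering cost as on the sensitive data. Private coresets have been known to exist since 2009. However, all previous constructions with multiplicative error $1+\gamma$ take time exponential in the dimension $d$, and the problem was recently shown to be cryptographically hard in the $\ell_\infty$ metric. The Euclidean case remained open.

We settle it by giving the first polynomial-time differentially private $(1+\gamma)$-coresets for Euclidean $k$-means and $k$-median, for every constant $\gamma>0$. The running time is $k^{O(1/\gamma^2)}\mathrm{poly}(n,d)$. The additive error is $k^{O(1/\gamma^2)}\tilde O(d/\varepsilon)$ under pure privacy and $k^{O(1/\gamma^2)}\tilde O(\sqrt d/\varepsilon)$ under approximate privacy. The same output also preserves all capacitated clustering costs.

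We prove two lower bounds for $k$-means: (1) assuming signatures of nearly optimal efficiency, the exponent $1/\gamma^2$ cannot be lowered to $1/\gamma^{2-\tau}$ in both the time and the error, and (2) assuming sparse LPN, every polynomial-time algorithm has additive error $k^{\Omega(\log(1/\gamma))}$.

## 1 Introduction

Data analysts rarely run a single clustering algorithm once. They try several heuristics, vary the number of clusters and add side constraints. A *coreset* supports this kind of work: it is a weighted point set on which every candidate solution has about the same cost as on the original data.

When the data describe individuals, the standard requirement is differential privacy (DP) [DMNS06]. Feldman, Fiat, Kaplan and Nissim [FFKN09] introduced private coresets, which can be published once and then used indefinitely with no further privacy loss. They gave two constructions. One has small error but takes time exponential in $k$ and $d$. The other has both time and error exponential in $d$.

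Efficient private algorithms for finding *one* good clustering have since been discovered [SK18, GKM20, DHS24]. For $(1+\gamma)$-coresets, the exponential dependence on $d$ has remained [GKM20, CGKM21, DHS24]. Ghazi, Guzmán, Kamath, Knop, Kumar and Manurangsi [GGK+26] describe an efficient construction as a major open challenge. Assuming one-way functions, they rule it out in the $\ell_\infty$ metric for a constant $\gamma$, and in the Euclidean metric for $\gamma=\Theta(1/d^2)$. They ask whether the Euclidean problem is also hard for a constant $\gamma$.

We show that it is not. For every constant $\gamma$, private Euclidean coresets with polynomial additive error can be computed in polynomial time. Our starting point is an idea from the streaming algorithm of Epasto, Mukherjee and Zhong [EMZ23]: split the data into rings around a crude private solution, and charge the additive error made in each ring to the clustering cost.

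### 1.1 Differential Privacy Model and Coreset Problem

The input is a sequence $P=(x_1,\dots,x_n)$ of points in the Euclidean unit ball $B\subset\mathbb R^d$. Two inputs are *neighbors* if they differ in one position. Throughout, $n,k\ge2$, $0<\varepsilon\le1$ and $0\le\delta<1/2$.

**Definition 1 (Differential privacy [DMNS06]).** An algorithm $\mathcal A$ is $(\varepsilon,\delta)$-DP if $\Pr[\mathcal A(P)\in\mathcal O]\le e^\varepsilon\Pr[\mathcal A(P')\in\mathcal O]+\delta$ for all neighbors $P,P'$ and all events $\mathcal O$.

For a finite set $Q$ with nonnegative weights $w$, and a set of centers $C$, let
$$\mathsf{cost}(C,Q)=\sum_{y\in Q}w(y)\min_{c\in C}\|y-c\|^z .$$
The exponent is $z=1$ for $k$-median and $z=2$ for $k$-means. Input points have weight one, and $\mathsf{opt}(P)=\min_{|C|\le k}\mathsf{cost}(C,P)$.

**Definition 2 (Coreset).** $Q$ is a $(\gamma,\eta)$-coreset of $P$ if, for every nonempty $C\subset\mathbb R^d$ with $|C|\le k$,
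$$|\mathsf{cost}(C,Q)-\mathsf{cost}(C,P)|\le\gamma\cdot\mathsf{cost}(C,P)+\eta .$$

### 1.2 Our Results

The notation $\tilde O$ hides factors polylogarithmic in $n,d,k,1/\varepsilon$ and, when $\delta>0$, in $1/\delta$. As usual, our algorithm works with real arithmetic and can sample Gaussian and Laplace variables.

**Theorem 1 (Main).** For $z\in\{1,2\}$ and $\gamma\in(0,1)$, there is an algorithm that outputs a weighted set $Q\subset B$ of total weight $n$ with the following guarantees.

1. (Privacy) The algorithm is $(\varepsilon,\delta)$-DP.
2. (Accuracy) With probability at least $0.9$, $Q$ is a $(\gamma,\eta)$-coreset of $P$, where
$$\eta=k^{O(1/\gamma^2)}\cdot\tilde O(d/\varepsilon)\ \text{ if }\delta=0,\qquad \eta=k^{O(1/\gamma^2)}\cdot\tilde O(\sqrt d/\varepsilon)\ \text{ if }\delta>0 .$$
3. (Time) The running time is $k^{O(1/\gamma^2)}\cdot\mathrm{poly}(n,d)$.

**Remark.** The output has $k^{O(1/\gamma^2)}\log n$ points. A non-private coreset algorithm such as [CSS21] can shrink it further at no privacy cost. The factor $\sqrt d$ is necessary up to logarithms, even for finding a single good $k$-means clustering [PTU24].

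The guarantee extends to prescribed cluster sizes. Let $h=(h_c)_{c\in C}$ be nonnegative loads that sum to $n$. Write $\mathsf{cost}(C,h,Q)$ for the least cost of a fractional assignment of $Q$ to $C$ in which each center $c$ receives weight $h_c$.

**Theorem 2 (Capacitated clustering).** With probability at least $0.9$, the output of the algorithm in Theorem 1 satisfies, for all $C$ with $|C|\le k$ and all loads $h$,
$$|\mathsf{cost}(C,h,Q)-\mathsf{cost}(C,h,P)|\le\gamma\cdot\mathsf{cost}(C,h,P)+\eta .$$

Our remaining results concern the factor $k^{O(1/\gamma^2)}$. Following [GGK+26], a *private coreset algorithm* below is $(1,n^{-\omega(1)})$-DP and succeeds with probability at least $2/3$ on every input. The two cryptographic assumptions are stated in Appendix A.

**Theorem 3.** Assume that nearly optimal signatures exist (Assumption 1). Fix constants $\tau\in(0,1)$ and $\kappa\ge1$, and let
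$$K=k^{\kappa/\gamma^{2-\tau}}\cdot2^{1/\gamma^\kappa}.$$
No private coreset algorithm, given $(P,k,\gamma)$, computes a $(\gamma,\,Kd^\kappa\sqrt n)$-coreset for $k$-means in time $K(nd)^\kappa$.

**Theorem 4.** Assume sparse LPN (Assumption 2). There is $c_0>0$ such that the following holds for every sufficiently small constant $\gamma>0$. No polynomial-time private coreset algorithm computes a $(\gamma,\gamma n)$-coreset for $k$-means on inputs with $d=k$ and $n=k^{\lfloor c_0\log(1/\gamma)\rfloor}$.

**Remark.** Theorem 3 shows that the power $2$ in Theorem 1 is optimal. It also excludes time and error of the form $2^{\mathrm{poly}(1/\gamma)}$ times a fixed polynomial, with polylogarithmic dependence of the error on $n$. Its hard instances have $\gamma\to0$. Theorem 4 applies to constant $\gamma$ and lets the degree of the running time depend arbitrarily on $\gamma$. Since exponential time achieves additive error $\tilde O_\gamma(kd/\varepsilon)$ [FFKN09, GGK+26], it exhibits a gap between efficient and inefficient algorithms.

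### 1.3 Related Work

Ghazi, Kumar and Manurangsi [GKM20] give a private $(1+\gamma)$-coreset with time $2^{O_\gamma(d)}\mathrm{poly}(n)$ and additive error $\tilde O_\gamma(k^22^{O_\gamma(d)}/\varepsilon)$. The known summaries that can be built efficiently in high dimension lose a large constant factor [SK18, EMZ23].

Without privacy, the ring decomposition is due to Chen [Che09]. Feldman, Schmidt and Sohler [FSS20] use recursive clustering to split a $k$-means instance into $k^{\mathrm{poly}(1/\gamma)}$ parts, each summarized by its mean and variance. Storing a residual distance in one extra coordinate, as our analysis does, appears in [SW18].

Boedihardjo, Strohmer and Vershynin [BSV21] generate private synthetic data by averaging within the cells of a partition. The resulting loss in covariance was determined in [JSS22] and [BSV23]. The second of these papers uses random hyperplanes, and it is the closest precursor of our partition theorem.

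**Recent Works.** Cohen et al. [CDG+26] maintain a relaxed private coreset online, with constant multiplicative error. The lower bounds of [GGK+26] rest on the hardness of generating synthetic data [DNR+09, UV20]. Together with their $\ell_\infty$ result, Theorem 1 shows that the complexity of private coresets depends on the metric.

### 1.4 Our Techniques

**Dimension reduction alone fails.** Private clustering algorithms typically project the data to about $\log k$ dimensions and build a coreset there. This preserves enough information to find one good clustering. A coreset for the original data must also handle centers in $\mathbb R^d$ that are chosen after the projection is known. Moreover, lifting a group of projected points to its mean in $\mathbb R^d$ loses the spread of the group, which may account for most of its cost.

**Our Approach.** We compute a private constant-factor solution $F$ and round every point onto a sphere around its nearest center in $F$. We cut each sphere by $m=O(\gamma^{-2}\log k)$ random hyperplanes and release the noisy size and mean of each of the $2^m$ cells. Each cell is then replaced by a small cube with the estimated mean and variance.

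**Partitioning by random hyperplanes.** The cells can have large diameter. Nevertheless, for *every* point $a$, the distance to $a$ is concentrated within cells: its fluctuation has $L^p$ norm $O(\sqrt{p/m})$ (Theorem 9). The reason is that the angle to $a$ is an average of hyperplane signs. A test function that is orthogonal to $m$ random signs is nearly orthogonal to a typical sign, and hence to every angle. Taking $p\approx\log k$ controls any $k$ centers at once, with no union bound over solutions.

**Charging Additive Error to Multiplicative Error.** On a sphere of radius $\rho$, a typical point has its distances to the centers changed by $O(\gamma\rho)$. The total error thus grows linearly with the number of points. However, the $z$-th powers of the radii sum to $O(\mathsf{cost}(F,P)+1)$, so the error is a small fraction of the optimal cost.

**Lower bounds.** For Theorem 3, we follow the signature and PCP approach of [DNR+09, UV20]. We pack a proof into about $1/\gamma^2$ symbols of $\log k$ bits each, so that one set of $k$ centers checks all pairs of symbols for consistency. For Theorem 4, we encode sparse parity constraints as points and assignments as centers, in the style of [Fei02, CK19]. Privacy forces the *average* coreset of a random instance to be featureless, whereas a planted solution leaves a detectable trace.

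**Comparison of our techniques to [EMZ23] and [BSV23].** The private ring decomposition and the charging argument come from [EMZ23]. There they absorb the error that accumulates over the blocks of a stream, and the offline coreset is a black box. Here they absorb the geometric error of a coarse partition, which lets us construct the offline coreset itself. The partition is that of [BSV23], whose guarantee concerns second moments. We need moments of order $\log k$, uniformly over all distance functions.

## 2 Differentially Private Coreset Framework

This section gives the algorithm, proves its privacy, and derives Theorems 1 and 2. The accuracy statements used along the way are proved in Appendices B–D, and the lower bounds in Appendix E.

Let $A\ge1$ be the constant approximation ratio of the private clustering algorithm of [GKM20] (Theorem 7). We set
$$\alpha=\frac{\gamma}{9000A},\qquad p=2\ln(k+1),\qquad m=\Big\lceil\frac{9000\,p}{\alpha^2}\Big\rceil,\qquad m'=\min(m,d).$$
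Let $V$ be the set of $2^{m'}$ unit vectors whose first $m'$ coordinates are $\pm1/\sqrt{m'}$ and whose other coordinates are zero. We write $\mathbb E_v$ for the average over $V$. Let $\rho_j=2(1+\alpha)^{-j}$ for $0\le j\le L$, where $L$ is the least index with $\rho_L\le1/n$.

**Definition 3 (Rings).** Let $F\subset B$ and $x\in B$. Let $f(x)$ be the point of $F$ nearest to $x$, with ties broken in a fixed way. Let $\rho(x)$ be the smallest $\rho_j$ that is at least $\|x-f(x)\|$. Let $u(x)$ be the unit vector in the direction of $x-f(x)$, or a fixed unit vector if $x=f(x)$. The *ring* $R_{f,j}$ consists of the input points with $f(x)=f$ and $\rho(x)=\rho_j$.

> **Algorithm 1: Main Algorithm**
>
> 1. Compute $k$ centers $F$ by Theorem 7 with parameters $(\varepsilon/2,\delta/2)$.
> 2. For every ring $R_{f,j}$, empty or not, run **DP-Sphere** on the multiset $\{u(x):x\in R_{f,j}\}$. Call each triple $i=(f,j,b)$ with $b\in\{\pm1\}^m$ a *cell*, and let $\hat n_i$ be its noisy size.
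> 3. Choose weights $w_i$ proportional to $\max(\hat n_i,0)$ with sum $n$. If no $\hat n_i$ is positive, use equal weights.
> 4. For each cell $i=(f,j,b)$ and each $v\in V$, take the point $y_{b,v}$ returned for $R_{f,j}$. Output the projection of $f+\rho_jy_{b,v}$ onto $B$, with weight $w_i/|V|$.

> **Algorithm 2: DP-Sphere** (input: a multiset $U$ of unit vectors)
>
> 1. Draw independent standard Gaussian vectors $g_1,\dots,g_m\in\mathbb R^d$. Give each $u\in U$ the label $b(u)=(\operatorname{sgn}\langle g_j,u\rangle)_{j\le m}$, where $\operatorname{sgn}0=1$.
> 2. For every $b\in\{\pm1\}^m$, set $(\hat n_b,\hat S_b)=\xi_b+\sum_{u:\,b(u)=b}(1,u)\in\mathbb R^{d+1}$, where $\xi_b$ is fresh noise.
> 3. Let $\hat\mu_b$ minimize $\|\hat S_b-\hat n_b\mu\|$ over $\mu\in B$, and let $\hat\sigma_b=\sqrt{1-\|\hat\mu_b\|^2}$.
> 4. Return all $\hat n_b$ and all points $y_{b,v}=\hat\mu_b+\hat\sigma_bv$ for $v\in V$.

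The coordinates of $\xi_b$ are independent. If $\delta=0$, they are Laplace with scale $4(1+\sqrt d)/\varepsilon$. If $\delta>0$, they are centered Gaussian with standard deviation $(4/\varepsilon)\sqrt{2\ln(3/\delta)}$. The quantity $\nu:=\mathbb E\|\xi_b\|$ is $O(d/\varepsilon)$ in the first case and $O(\sqrt{d\log(1/\delta)}/\varepsilon)$ in the second. In both cases $\nu\ge1$. The number of cells is at most
$$M:=k(L+1)2^m=k^{O(1/\gamma^2)}\log n .$$

**Analysis.** We compare two points by how different they look from a set of centers:
$$\Delta_C(x,y)=\max_{c\in C}\big|\,\|x-c\|-\|y-c\|\,\big| .$$
This quantity obeys the triangle inequality and is at most $\|x-y\|$. The subroutine has a purely additive guarantee, proved in Appendix C.

**Theorem 5 (DP-Sphere).** For every multiset $U$ of unit vectors,
$$\mathbb E\Big[\sup_{|C|\le k+1}\ \sum_{u\in U}\mathbb E_v\,\Delta_C(u,y_{b(u),v})^2\Big]\le\alpha^2|U|+72\cdot2^m\nu ,$$
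where the outer expectation is over the hyperplanes and the noise.

Appendix D charges the term $\alpha^2|U|$ to the optimal cost. A *coupling* of $P$ and $Q$ is a nonnegative function $\pi$ on $P\times Q$ whose marginals are the weights of $P$ and $Q$.

**Theorem 6 (Main Accuracy).** With probability at least $0.9$, the output $Q$ of Algorithm 1 has a coupling $\pi$ with $P$ such that
$$\sup_{|C|\le k}\ \sum_{x,y}\pi(x,y)\,\Delta_C(x,y)^z\le(\gamma/3)^z\,\mathsf{opt}(P)+\eta' .$$
Here $\eta'=O(\eta_0+M\nu/\alpha)$, and $\eta_0$ is the additive error in Theorem 7.

**Privacy.**

**Lemma 1.** Algorithm 1 is $(\varepsilon,\delta)$-DP.

*Proof.* Step 1 is $(\varepsilon/2,\delta/2)$-DP. Fix $F$ and all the hyperplanes, which are drawn independently of the data. Each input point $x$ then adds $(1,u(x))$ to one cell, determined by $x$ alone.

Replacing one point changes the concatenation of all cell sums by at most $2(1+\sqrt d)$ in $\ell_1$ norm and at most $2$ in $\ell_2$ norm. By the Laplace or Gaussian mechanism, the noisy sums are $(\varepsilon/2,\delta/2)$-DP. All later steps are post-processing, and composition gives the claim. ∎

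### 2.1 Proofs of Theorem 1 and Theorem 2

*Proof of Theorem 2.* Let $\pi$ be the coupling from Theorem 6, and let $T=(\gamma/3)^z\mathsf{opt}(P)+\eta'$. Fix $C$ and $h$, and put
$$a=\mathsf{cost}(C,h,P)^{1/z},\qquad a'=\mathsf{cost}(C,h,Q)^{1/z}.$$
Suppose an optimal assignment for $P$ sends the fraction $\psi(x,c)$ of $x$ to $c$. Give the triple $(x,y,c)$ mass $\pi(x,y)\psi(x,c)$. The marginal on $(y,c)$ is an assignment of $Q$ with loads $h$. Since $\|y-c\|\le\|x-c\|+\Delta_C(x,y)$, Minkowski's inequality gives $a'\le a+T^{1/z}$. Exchanging the roles of $P$ and $Q$, we get $|a-a'|^z\le T$.

We have $\mathsf{opt}(P)\le a^z$, which finishes the case $z=1$. For $z=2$,
$$|a^2-a'^2|\le2a|a-a'|+|a-a'|^2\le\frac\gamma3a^2+\frac4\gamma T\le\gamma a^2+\frac{4\eta'}\gamma .$$
So we may take $\eta=4\eta'/\gamma$. This has the stated form, because $k^{O(1/\gamma^2)}$ absorbs any fixed polynomial in $k$ and $1/\gamma$. ∎

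*Proof of Theorem 1.* Privacy is Lemma 1. Since $\mathsf{cost}(C,\cdot)=\min_h\mathsf{cost}(C,h,\cdot)$, accuracy follows by minimizing the upper and lower bounds of Theorem 2 over $h$.

For the running time, $\hat\mu_b$ is the projection of $\hat S_b/\hat n_b$ onto $B$, and is arbitrary if $\hat n_b=0$. There are at most $M$ cells, each with at most $2^m$ output points. The total time is therefore $k^{O(1/\gamma^2)}\mathrm{poly}(n,d)$. ∎

## 3 Conclusion and Future Work

Private coresets for Euclidean $k$-means and $k$-median can be computed in polynomial time at any constant accuracy. Under cryptographic assumptions, the degree of the polynomial must grow as the accuracy improves, at least for $k$-means.

Two questions remain. If arbitrary polynomial time is allowed, our bounds place the exponent of the additive error between $\Omega(\log(1/\gamma))$ and $O(1/\gamma^2)$, and we do not know which is closer to the truth. It would also be interesting to determine which norms other than $\ell_2$ admit efficient private coresets.

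## References

[Ale03] M. Alekhnovich. More on average case vs approximation complexity. FOCS 2003.

[ABW10] B. Applebaum, B. Barak, A. Wigderson. Public-key cryptography from different assumptions. STOC 2010.

[BS08] E. Ben-Sasson, M. Sudan. Short PCPs with polylog query complexity. SIAM J. Comput., 2008.

[BSV21] M. Boedihardjo, T. Strohmer, R. Vershynin. Covariance's loss is privacy's gain. arXiv:2107.05824.

[BSV23] M. Boedihardjo, T. Strohmer, R. Vershynin. Covariance loss, Szemerédi regularity, and differential privacy. arXiv:2301.02705.

[BLM13] S. Boucheron, G. Lugosi, P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.

[BGH+23] M. Bun, M. Gaboardi, M. Hopkins, R. Impagliazzo, R. Lei, T. Pitassi, S. Sivakumar, J. Sorrell. Stability is stable. STOC 2023.

[CGKM21] A. Chang, B. Ghazi, R. Kumar, P. Manurangsi. Locally private $k$-means in one round. ICML 2021.

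[Che09] K. Chen. On coresets for $k$-median and $k$-means clustering in metric and Euclidean spaces and their applications. SIAM J. Comput., 2009.

[CDG+26] E. Cohen, V. Doroshenko, B. Ghazi, P. Kamath, A. Knop, R. Kumar, E. Leeman, P. Manurangsi, A. Sealfon, M. Swanberg. Online differentially private consistent clustering. arXiv:2608.27896.

[CK19] V. Cohen-Addad, Karthik C. S. Inapproximability of clustering in $L_p$ metrics. FOCS 2019.

[CSS21] V. Cohen-Addad, D. Saulpic, C. Schwiegelshohn. A new coreset framework for clustering. STOC 2021.

[Din07] I. Dinur. The PCP theorem by gap amplification. J. ACM, 2007.

[DHS24] M. Dupré la Tour, M. Henzinger, D. Saulpic. Making old things new: a unified algorithm for differentially private clustering. ICML 2024.

[DMNS06] C. Dwork, F. McSherry, K. Nissim, A. Smith. Calibrating noise to sensitivity in private data analysis. TCC 2006.

[DNR+09] C. Dwork, M. Naor, O. Reingold, G. Rothblum, S. Vadhan. On the complexity of differentially private data release. STOC 2009.

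[DR14] C. Dwork, A. Roth. *The Algorithmic Foundations of Differential Privacy*. 2014.

[EMZ23] A. Epasto, T. Mukherjee, P. Zhong. Differentially private clustering in data streams. arXiv, 2023.

[Fei02] U. Feige. Relations between average case complexity and approximation complexity. STOC 2002.

[FFKN09] D. Feldman, A. Fiat, H. Kaplan, K. Nissim. Private coresets. STOC 2009.

[FSS20] D. Feldman, M. Schmidt, C. Sohler. Turning big data into tiny data. SIAM J. Comput., 2020.

[GGK+26] B. Ghazi, C. Guzmán, P. Kamath, A. Knop, R. Kumar, P. Manurangsi. Computational hardness of private coreset. arXiv:2602.17488.

[GKM20] B. Ghazi, R. Kumar, P. Manurangsi. Differentially private clustering: tight approximation ratios. NeurIPS 2020.

[GW95] M. Goemans, D. Williamson. Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming. J. ACM, 1995.

[JSS22] V. Jain, A. Sah, M. Sawhney. Optimal minimization of the covariance loss. arXiv:2205.01773.

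[PTU24] N. Peter, E. Tsfadia, J. Ullman. Smooth lower bounds for differentially private algorithms via padding-and-permuting fingerprinting codes. COLT 2024.

[SW18] C. Sohler, D. Woodruff. Strong coresets for $k$-median and subspace approximation: goodbye dimension. FOCS 2018.

[Spi96] D. Spielman. Linear-time encodable and decodable error-correcting codes. IEEE Trans. Inf. Theory, 1996.

[SK18] U. Stemmer, H. Kaplan. Differentially private $k$-means with constant multiplicative error. NeurIPS 2018.

[UV20] J. Ullman, S. Vadhan. PCPs and the hardness of generating synthetic data. J. Cryptology, 2020.

## A Preliminaries

**Differential privacy background.** We use post-processing, adaptive composition and the following two mechanisms [DR14]. A vector of $\ell_1$ sensitivity $D$ becomes $(\varepsilon,0)$-DP after adding Laplace noise of scale $D/\varepsilon$ to each coordinate. For $\varepsilon<1$, a vector of $\ell_2$ sensitivity $D$ becomes $(\varepsilon,\delta)$-DP after adding Gaussian noise of standard deviation greater than $(D/\varepsilon)\sqrt{2\ln(1.25/\delta)}$.

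**Theorem 7 ([GKM20]).** There is a constant $A$ such that, for $z\in\{1,2\}$, an $(\varepsilon,\delta)$-DP algorithm with running time $\mathrm{poly}(n,d,k)$ outputs $k$ centers $F$ satisfying $\mathsf{cost}(F,P)\le A\cdot\mathsf{opt}(P)+\eta_0$ with probability $0.99$. Here $\eta_0=\tilde O((kd+k^{O(1)})/\varepsilon)$ if $\delta=0$, and $\eta_0=\tilde O((k\sqrt d+k^{O(1)})/\varepsilon)$ if $\delta>0$.

We may assume $F\subset B$, since projecting the centers onto $B$ does not increase the cost.

**Probabilistic tools.** Let $\chi_1,\chi_2,\dots$ be independent uniform signs. The first four facts below are standard (see, e.g., [BLM13]), and the last is from [GW95].

* *Khintchine.* For $p\ge2$, $\|\sum_j\chi_ja_j\|_{L^p}\le\sqrt p\,\|a\|$.
* *Symmetrization.* For i.i.d. $g,g_1,\dots,g_m$ and a class of bounded functions $G$,
$$\mathbb E\sup_G\Big(\mathbb E_gG(g)-\frac1m\sum_jG(g_j)\Big)\le2\,\mathbb E\sup_G\frac1m\sum_j\chi_jG(g_j).$$
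* *Contraction.* If $t$ ranges over a bounded subset of $\mathbb R^m$, then $\mathbb E\sup_t\sum_j\chi_j|t_j|\le\mathbb E\sup_t\sum_j\chi_jt_j$.
* *Efron–Stein.* If $Z$ is a function of independent variables and $Z^{(j)}$ is obtained by resampling the $j$-th one, then $\operatorname{Var}Z\le\frac12\sum_j\mathbb E(Z-Z^{(j)})^2$.
* *Random hyperplanes.* If $g$ is a standard Gaussian vector and $u,a$ are unit vectors at angle $\theta$, then $\Pr[\operatorname{sgn}\langle g,u\rangle\ne\operatorname{sgn}\langle g,a\rangle]=\theta/\pi$.

**Complexity background.** The following statements are used only in Appendix E.

**Theorem 8 (Short PCPs with decoding [BS08, Din07]).** There is a rational $\theta_0\in(0,1)$ such that each of these tasks takes polynomial time:

1. Map a circuit $\mathcal V$ of size $S$ to a 3-CNF $\varphi$ with at most $S\,\mathrm{polylog}\,S$ clauses.
2. Map an input accepted by $\mathcal V$ to a satisfying assignment of $\varphi$.
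3. Map an assignment that violates at most a $\theta_0$ fraction of the clauses to an input accepted by $\mathcal V$.

This witness-preserving form, also used in [UV20], is obtained by applying the quasi-linear assignment tester of [Din07] to inputs encoded with Spielman's code [Spi96].

**Assumption 1 (Nearly optimal signatures).** There is a perfectly correct signature scheme for $\lambda$-bit messages with the following properties. Key generation and signing take time $\mathrm{poly}(\lambda)$. From the public key, one can compute a verification circuit of size $\lambda^{1+o(1)}$ in time $\mathrm{poly}(\lambda)$. For all large $\lambda$, no adversary with running time $2^\lambda$ and a signing oracle can sign an unqueried message with probability $2^{-\lambda}$.

This is a stronger assumption than the existence of one-way functions. An assumption of the same kind underlies the nearly exponential lower bounds in [UV20].

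**Assumption 2 (Sparse LPN; cf. [Fei02, Ale03, ABW10]).** There is $\zeta\in(0,1/2)$ such that the following holds for every sufficiently large constant $t$. Consider $\lfloor N^{t/3}\rfloor$ samples $(S,\beta)$, where the sets $S$ are independent uniform $t$-subsets of $[N]$. No $\mathrm{poly}(N)$-time algorithm distinguishes these two cases with constant advantage:

* *Null.* Each $\beta$ is an independent uniform sign.
* *Planted.* For one uniform $s^*\in\{\pm1\}^N$, each $\beta$ equals $\prod_{i\in S}s^*_i$, flipped independently with probability $\zeta$.

The problem is conjectured to be hard up to about $N^{t/2}$ samples.

## B Random Hyperplane Partitions

Fix a nonempty finite multiset $U$ of unit vectors, and label it as in Step 1 of Algorithm 2. Let $u$ be uniform in $U$. Given $u$, let $u'$ be uniform among the elements of $U$ with the same label. In this appendix, $L^p$ norms are taken over $(u,u')$ with the hyperplanes held fixed.

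**Theorem 9.** For all $m\ge1$ and $p\ge2$, in expectation over the hyperplanes,
$$\mathbb E\sup_{a\in\mathbb R^d}\Big\|\,\|u-a\|-\|u'-a\|\,\Big\|_{L^p}^2\le\frac{200\,p}m
\qquad\text{and}\qquad
\mathbb E\,\mathbb E_{u,u'}\|u-u'\|^2\le\frac{400\,d}m .$$

### B.1 Proof of Theorem 9

Let $q=p/(p-1)$ and $s_g(u)=\operatorname{sgn}\langle g,u\rangle$. For a function $\phi:U\to\mathbb R$, write $G_\phi(g)=\mathbb E_u[\phi(u)s_g(u)]$. With $g$ a fresh standard Gaussian vector, define
$$Z_p=\sup_{\|\phi\|_{L^q}\le1}\Big(\mathbb E_g|G_\phi(g)|-\frac1m\sum_{j=1}^m|G_\phi(g_j)|\Big).$$
Taking $\phi=0$ shows that $Z_p\ge0$.

**Lemma 2.** $\mathbb EZ_p^2\le5p/m$.

*Proof.* Apply symmetrization and contraction, then the duality of $L^p$ and $L^q$:
$$\mathbb EZ_p\le2\,\mathbb E\sup_{\|\phi\|_{L^q}\le1}\frac1m\sum_j\chi_jG_\phi(g_j)=2\,\mathbb E\Big\|\frac1m\sum_j\chi_js_{g_j}\Big\|_{L^p}\le2\sqrt{p/m}.$$
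The last step uses Jensen's inequality, followed by Khintchine's inequality for each fixed $u$.

For $\|\phi\|_{L^q}\le1$ we have $|G_\phi|\le\|\phi\|_{L^1}\le1$. Hence changing one $g_j$ changes $Z_p$ by at most $1/m$, and Efron–Stein gives $\operatorname{Var}Z_p\le1/(2m)$. Thus $\mathbb EZ_p^2\le4p/m+1/(2m)\le5p/m$. ∎

For a unit vector $a$, let $\theta_a(u)\in[0,\pi]$ be the angle between $u$ and $a$.

**Lemma 3.** For every choice of hyperplanes and every unit vector $a$, we have $\|\theta_a(u)-\theta_a(u')\|_{L^p}\le2\pi Z_p$.

*Proof.* Let $\Pi$ denote conditional expectation given the label. It is self-adjoint and is a contraction on $L^q$. By duality, there is $\phi_0$ with $\|\phi_0\|_{L^q}\le1$ such that
$$\|\theta_a-\Pi\theta_a\|_{L^p}=\mathbb E_u[\phi_0\cdot(\theta_a-\Pi\theta_a)]=\mathbb E_u[\phi\,\theta_a],\qquad\text{where }\phi=\phi_0-\Pi\phi_0 .$$
The function $\phi$ satisfies $\|\phi\|_{L^q}\le2$ and has mean zero on every label class. Each $s_{g_j}$ is constant on label classes, so $G_\phi(g_j)=0$ for all $j$. The definition of $Z_p$, applied to $\phi/2$, gives $\mathbb E_g|G_\phi(g)|\le2Z_p$.

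The hyperplane identity says that $\theta_a(u)=\frac\pi2\big(1-\mathbb E_g[s_g(u)s_g(a)]\big)$. Since $\mathbb E_u\phi=0$,
$$\mathbb E_u[\phi\,\theta_a]=-\frac\pi2\,\mathbb E_g[s_g(a)G_\phi(g)]\le\pi Z_p .$$
Finally, $u'$ is also uniform in $U$, and $\Pi\theta_a(u)=\Pi\theta_a(u')$. The triangle inequality completes the proof. ∎

*Proof of Theorem 9.* Write $a=t\hat a$, where $t\ge0$ and $\hat a$ is a unit vector. Then $\|u-a\|$ equals the planar distance from $(\cos\theta,\sin\theta)$ to $(t,0)$, where $\theta=\theta_{\hat a}(u)$. This distance is a 1-Lipschitz function of $\theta$. By Lemma 3, the supremum in the first claim is at most $4\pi^2Z_p^2$. By Lemma 2, its expectation is at most $20\pi^2p/m\le200p/m$.

For a unit vector $a$, the quantity $\langle u,a\rangle=\cos\theta_a(u)$ is also 1-Lipschitz in the angle. Therefore $\mathbb E_{u,u'}\langle u-u',a\rangle^2\le4\pi^2Z_2^2$. Summing over an orthonormal basis and applying Lemma 2 with $p=2$ gives the second claim. ∎

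## C DP-Sphere Algorithm

### C.1 Proof of Theorem 5

The claim is trivial if $U$ is empty, so let $N=|U|\ge1$. Our choice of $p$ satisfies $p\ge2$ and $(k+1)^{2/p}=e$. Hence any family of at most $k+1$ random variables $X_c$ satisfies
$$\mathbb E\max_cX_c^2\le\Big(\sum_c\mathbb E|X_c|^p\Big)^{2/p}\le e\,\max_c\|X_c\|_{L^p}^2 .\tag{1}$$

For a nonempty label class $b$, let $n_b$ be its size, $\mu_b$ its mean, and $\sigma_b=\sqrt{1-\|\mu_b\|^2}$. Because $U$ lies on the unit sphere, $\sigma_b^2$ is the mean squared distance from the class to $\mu_b$. Regard $\mathbb R^d$ as $\mathbb R^d\times\{0\}$, and put $\ell_b=(\mu_b,\sigma_b)\in\mathbb R^{d+1}$. We move each $u$ with label $b$ along the path
$$u\ \longrightarrow\ \ell_b\ \longrightarrow\ \mu_b+\sigma_bv\ \longrightarrow\ y_{b,v}$$
and bound the three moves separately. All suprema are over $C\subset\mathbb R^d$ with $|C|\le k+1$.

**Lemma 4.** $\mathbb E\sup_C\sum_{u\in U}\Delta_C(u,\ell_{b(u)})^2\le200e\,pN/m$.

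*Proof.* Fix $u$ with label $b$. For $c\in\mathbb R^d$,
$$\|\ell_b-c\|^2=\|\mu_b-c\|^2+\sigma_b^2=\mathbb E_{u'}\|u'-c\|^2 .$$
The triangle inequality in $L^2$, followed by monotonicity of moments, gives
$$\big|\,\|u-c\|-\|\ell_b-c\|\,\big|\le\Big(\mathbb E_{u'}\big|\,\|u-c\|-\|u'-c\|\,\big|^p\Big)^{1/p}.$$
Now apply (1) with $u$ uniform in $U$. For every $C$,
$$\frac1N\sum_u\Delta_C(u,\ell_{b(u)})^2\le e\,\sup_a\Big\|\,\|u-a\|-\|u'-a\|\,\Big\|_{L^p}^2 .$$
The right side does not depend on $C$, and Theorem 9 bounds its expectation. ∎

**Lemma 5.** $\mathbb E\sup_C\sum_bn_b\,\mathbb E_v\Delta_C(\ell_b,\mu_b+\sigma_bv)^2\le800e\,pN/m$.

*Proof.* Since $\|v\|=1$,
$$\|\mu_b+\sigma_bv-c\|^2-\|\ell_b-c\|^2=2\sigma_b\langle v,\mu_b-c\rangle .$$
If $c=\mu_b$, the two distances are equal. Otherwise, divide by their sum, which is at least $\|\mu_b-c\|$. The distances then differ by at most $2\sigma_b|\langle v,a\rangle|$, where $a$ is the unit vector along $\mu_b-c$.

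Khintchine's inequality gives $\|\langle v,a\rangle\|_{L^p}^2\le p/m'$. By (1), for every $C$ the sum in the lemma is at most
$$4e\,p\cdot\frac1{m'}\sum_bn_b\sigma_b^2 .$$
If $m'=m$, this is at most $4e\,pN/m$, because $\sigma_b\le1$. If $m'=d$, we use $\sum_bn_b\sigma_b^2=\frac N2\mathbb E_{u,u'}\|u-u'\|^2$, whose expectation is at most $200\,dN/m$ by Theorem 9. ∎

**Lemma 6.** $\mathbb E\sum_bn_b\,\mathbb E_v\|\mu_b+\sigma_bv-y_{b,v}\|^2\le24\cdot2^m\nu$.

*Proof.* Let $D_b=\|\mu_b-\hat\mu_b\|\le2$. Then $D_b^2\le2D_b$ and $|\sigma_b-\hat\sigma_b|^2\le|\sigma_b^2-\hat\sigma_b^2|\le2D_b$. Hence $\|\mu_b+\sigma_bv-y_{b,v}\|^2\le8D_b$.

Write $\xi_b=(\xi',\xi'')\in\mathbb R\times\mathbb R^d$. By the choice of $\hat\mu_b$,
$$\|\hat n_b\hat\mu_b-\hat S_b\|\le\|\hat n_b\mu_b-\hat S_b\|\le|\xi'|+\|\xi''\| .$$
Therefore
$$n_bD_b\le\|(n_b-\hat n_b)\hat\mu_b\|+\|\hat n_b\hat\mu_b-\hat S_b\|+\|\hat S_b-n_b\mu_b\|\le2(|\xi'|+\|\xi''\|)\le3\|\xi_b\| .$$
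Summing over the at most $2^m$ nonempty classes proves the lemma. ∎

The square of a sum of three terms is at most three times the sum of their squares. By Lemmas 4–6, the expectation in Theorem 5 is thus at most
$$3000e\,pN/m+72\cdot2^m\nu\le\alpha^2N+72\cdot2^m\nu .\qquad∎$$

## D Missing Proofs from Section 2

We prove Theorem 6. Condition on $F$, and abbreviate $\Lambda=\mathsf{cost}(F,P)$. For an input point $x$, let $\bar x=f(x)+\rho(x)u(x)$. Let $b$ be the label of $u(x)$ in the run of DP-Sphere for its ring, and put $y(x,v)=f(x)+\rho(x)y_{b,v}$. The first bound in the next lemma is the charging step of [EMZ23].

**Lemma 7.** $\sum_x\rho(x)^z\le8\Lambda+2$ and $\sum_x\|x-\bar x\|^z\le2\alpha^z\Lambda+2$.

*Proof.* By the choice of the radii,
$$\|x-\bar x\|=\rho(x)-\|x-f(x)\|\le\alpha\|x-f(x)\|+1/n .$$
In particular, $\rho(x)\le2\|x-f(x)\|+1/n$. Apply $(a+a')^z\le2a^z+2a'^z$ to both bounds and sum over the $n$ points. ∎

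**Lemma 8.** $\mathbb E\sup_{|C|\le k+1}\sum_x\mathbb E_v\Delta_C(\bar x,y(x,v))^z\le16\alpha^z\Lambda+4+288M\nu/\alpha$.

*Proof.* Consider a ring $R$ with center $f$ and radius $\rho\le2$. For $x\in R$,
$$\Delta_C(\bar x,y(x,v))=\rho\cdot\Delta_{(C-f)/\rho}(u(x),y_{b,v}).$$
For $t\ge0$ and $z\in\{1,2\}$, we have $t^z\le\alpha^z+\alpha^{z-2}t^2$. By Theorem 5, the expected supremum of the contribution of $R$ is at most
$$\rho^z\Big(\alpha^z|R|+\alpha^{z-2}\big(\alpha^2|R|+72\cdot2^m\nu\big)\Big)\le2\alpha^z\rho^z|R|+288\cdot2^m\nu/\alpha .$$
Sum over the rings, and bound $\sum_R\rho^z|R|=\sum_x\rho(x)^z$ by Lemma 7. ∎

*Proof of Theorem 6.* We first account for the projection onto $B$. Let $\tilde y(x,v)$ be the projection of $y=y(x,v)$, and let $C^+=C\cup\{0\}$. Since $\|x\|\le1$,
$$\|y-\tilde y\|=\max(\|y\|-1,0)\le\big|\,\|y\|-\|x\|\,\big|\le\Delta_{C^+}(x,y).$$
Thus $\Delta_C(x,\tilde y)\le2\Delta_{C^+}(x,y)$, and so
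$$\Delta_C(x,\tilde y)^z\le8\|x-\bar x\|^z+8\Delta_{C^+}(\bar x,y)^z .$$
Lemmas 7 and 8 now give
$$\mathbb E\sup_{|C|\le k}\sum_x\mathbb E_v\Delta_C(x,\tilde y(x,v))^z\le144\alpha^z\Lambda+O(M\nu/\alpha).\tag{2}$$

Next we construct the coupling. Let $n_i$ be the true size of cell $i$, and let $\hat n_i^+=\max(\hat n_i,0)$. The normalization in Step 3 satisfies
$$\sum_i|w_i-\hat n_i^+|=\Big|n-\sum_i\hat n_i^+\Big|\le\sum_i|\hat n_i^+-n_i| .$$
Consequently, $\sum_i|w_i-n_i|\le2\sum_i|\hat n_i-n_i|$.

Let each $x$ in cell $i$ send mass $\min(1,w_i/n_i)$, spread evenly over the points $\tilde y(x,v)$. The cost of this part is bounded by (2). The mass left on each side is $\frac12\sum_i|w_i-n_i|$, which has expectation at most $M\nu$. We couple it arbitrarily. All points lie in $B$, so this costs at most $4$ per unit of mass.

The supremum in Theorem 6 therefore has conditional expectation at most $144\alpha^z\Lambda+O(M\nu/\alpha)$. By Markov's inequality, it is at most $2880\alpha^z\Lambda+O(M\nu/\alpha)$ with probability at least $0.95$. By Theorem 7, $\Lambda\le A\cdot\mathsf{opt}(P)+\eta_0$ with probability at least $0.99$. Since $2880A\alpha^z\le(\gamma/3)^z$, the theorem follows. ∎

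## E Computational Lower Bounds

In this appendix $z=2$. We write $\mathbb E_Q[\psi]=\frac1n\sum_yw(y)\psi(y)$ and $c_Q(C)=\mathsf{cost}(C,Q)/n$. We make no assumption on the total weight of $Q$ or on the location of its points. For $C\subset B$ we have $c_P(C)\le4$, so every $(\gamma,\gamma n)$-coreset satisfies
$$|c_Q(C)-c_P(C)|\le5\gamma\qquad\text{for all }C\subset B\text{ with }|C|\le k .\tag{3}$$

### E.1 Proof of Theorem 3

We first show that a coreset preserves certain threshold functions. As in [GGK+26], centers at the origin and at signed basis vectors serve to constrain the synthetic points. Write $t_+=\max(t,0)$ and $H_U(y)=\max_{u\in U}\langle y,u\rangle$.

**Lemma 9.** Suppose that (3) holds and that all points of $P$ are orthogonal to a basis vector $e_0$. Then $|\mathbb E_Q[1]-1|\le10\gamma$. Moreover, for every nonempty set $U$ of at most $k-1$ unit vectors and every $h\in[0,1/2]$,
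$$\big|\mathbb E_Q(H_U-h)_+-\mathbb E_P(H_U-h)_+\big|\le10\gamma .$$

*Proof.* Let $y_0=\langle y,e_0\rangle$. Expanding squares gives
$$c_Q(\{e_0\})+c_Q(\{-e_0\})-2c_Q(\{0\})=2\,\mathbb E_Q[1],$$
$$c_Q(\{e_0\})+c_Q(\{-e_0\})-2c_Q(\{e_0,-e_0\})=4\,\mathbb E_Q|y_0| .$$
The same identities hold for $P$. By (3), the first claim follows, and $\mathbb E_Q|y_0|\le5\gamma$.

Now let $\rho=\sqrt{1-2h}$. Then
$$c_Q(\{\rho e_0\})-c_Q(U\cup\{\rho e_0\})=2\,\mathbb E_Q\big(H_U(y)-h-\rho y_0\big)_+ .$$
By (3), $\mathbb E_Q(H_U-h-\rho y_0)_+$ is within $5\gamma$ of $\mathbb E_P(H_U-h)_+$. Removing the term $\rho y_0$ changes it by at most another $5\gamma$. ∎

**The instance.** Suppose that an algorithm $\mathcal A$ contradicts Theorem 3. For large $\lambda$, set $n=2^{\lceil\lambda^{1-\tau/(4\kappa)}\rceil}$. Given a public key, let $\mathcal V$ be the circuit that accepts a pair (message, signature) if the message lies in $[n]$ and the signature is valid. Apply Theorem 8 to obtain a formula $\varphi$ with $\ell$ clauses. Repeating all clauses equally often if necessary, we have $\lambda\le\ell\le\lambda^{1+o(1)}$.

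Let $r$ be the largest perfect square that is at most $\lambda^{1/\kappa}$. As in the standard reduction from satisfiability to clique, split the clauses into $r$ nonempty blocks of size at most $\lceil\ell/r\rceil$. A *symbol* of a block is an assignment to its variables that satisfies all its clauses. Two symbols from different blocks *conflict* if they disagree on a variable.

Use one basis vector $e_a$ for each symbol $a$ of each block, and one extra basis vector $e_0$. Then $d\le1+r\,8^{\lceil\ell/r\rceil}$. Put
$$k=d^2,\qquad s=1/\sqrt r,\qquad\gamma=\theta_0s/500 .$$
For each $i\in[n]$, a signature on $i$ yields a satisfying assignment of $\varphi$, and hence one symbol per block. Let $x_i$ be $s$ times the sum of the corresponding $r$ basis vectors. This is a unit vector.

With these parameters,
$$\log(Kd^\kappa/\gamma)=O\big((\ell/r+\log r)\,r^{1-\tau/2}+r^{\kappa/2}\big)\le\lambda^{1-\tau/(2\kappa)+o(1)}=o(\log n).$$
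So $\mathcal A$ has additive error at most $\gamma n$, and it runs in time $n^{O(1)}=2^{o(\lambda)}$.

**Lemma 10.** From any $Q$ that satisfies (3), one can compute an input accepted by $\mathcal V$ in time polynomial in $\lambda$, $d$ and the size of $Q$.

*Proof.* Say that $y$ *selects* the symbol $a$ if $\langle y,e_a\rangle>3s/4$. All weights below are normalized by $n$.

Let $U_j$ be the set of basis vectors of block $j$. The function $(H_{U_j}-3s/4)_+-(H_{U_j}-s)_+$ takes values in $[0,s/4]$. It equals $s/4$ on every input point, and it vanishes on points that select no symbol of block $j$. By Lemma 9, the points of $Q$ that select a symbol of block $j$ have weight at least $1-80\gamma/s$. The remaining points have weight at most $10\gamma+80\gamma/s\le90\gamma/s$. By Markov's inequality, the points that miss more than $\theta_0r/2$ blocks have weight at most $180\gamma/(\theta_0s)=0.36$.

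Next, let $U$ consist of the unit vectors $(e_a+e_{a'})/\sqrt2$ for conflicting pairs $a,a'$. If there is no such pair, this step is not needed. We have $|U|\le k-1$. The function $(H_U-s/\sqrt2)_+$ vanishes on every input point, and it exceeds $s/(2\sqrt2)$ on any point that selects two conflicting symbols. By Lemma 9, such points have weight at most $30\gamma/s\le0.06$.

The total weight is at least $1-10\gamma>0.42$. Hence some $y\in Q$ misses at most $\theta_0r/2$ blocks and selects no conflicting pair, and we can find it by inspection. Choose one selected symbol from each block that has one, and extend these arbitrarily to a full assignment. This assignment violates at most $(\theta_0r/2)\lceil\ell/r\rceil\le\theta_0\ell$ clauses. Theorem 8 decodes it to an accepted input. ∎

**The forger.** Fix the keys and the signatures. Let $\mathcal E_i$ be the event that the procedure of Lemma 10 returns a valid signature on the message $i$. On the input $P=(x_1,\dots,x_n)$, we have $\sum_i\Pr[\mathcal A(P)\in\mathcal E_i]\ge2/3$.

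Let $P^{(i)}$ be $P$ with $x_i$ replaced by $0$. By privacy,
$$\sum_i\Pr[\mathcal A(P^{(i)})\in\mathcal E_i]\ge e^{-1}(2/3-n\delta)\ge1/10 .$$
The forger picks $i\in[n]$ uniformly, requests signatures on all the other messages in $[n]$, runs $\mathcal A$ on $P^{(i)}$ and decodes. It takes time $2^{o(\lambda)}$ and signs the unqueried message $i$ with probability at least $1/(10n)>2^{-\lambda}$. This contradicts Assumption 1. ∎

### E.2 Proof of Theorem 4

The next lemma says that the average output of a private algorithm, taken over subsamples of a large random dataset, barely depends on that dataset. It is an elementary relative of the connection between privacy and perfect generalization in [BGH+23].

**Lemma 11.** Let $\mathcal M$ be a $(1,\delta)$-DP algorithm on $n\ge15$ points whose output $\omega\in\mathbb R^I$ always satisfies $\|\omega\|_1\le D$. Let $X$ consist of $n$ groups of $n^2$ independent random points. Let $\bar\omega(X)$ be the expected output of $\mathcal M$ when it is given one uniformly chosen point from each group. Then
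$$\mathbb E_X\big\|\bar\omega(X)-\mathbb E_X\bar\omega(X)\big\|_1\le D\sqrt{2/n}\,\big(e+2|I|\delta\big).$$

*Proof.* Consider the positive or the negative part of one coordinate of $\omega$, and let $f(X)$ be its expectation given $X$. Fix a group, and let $f_x$ be the same expectation when the point $x$ is used for this group. Privacy gives $f_x\le ef_{x'}+D\delta$ for all $x,x'$. Averaging over the members $x'$ of the group shows that $0\le f_x\le ef(X)+D\delta$ for every $x$, whether or not it belongs to the group.

Replacing one of the $n^3$ points of $X$ therefore changes $f$ by at most $(ef(X)+D\delta)/n^2$. By Efron–Stein,
$$\operatorname{Var}f\le\frac1n\big(e^2\,\mathbb Ef^2+D^2\delta^2\big).$$
Substitute $\mathbb Ef^2=\operatorname{Var}f+(\mathbb Ef)^2$ and use $e^2/n\le1/2$. This yields
$$\mathbb E|f-\mathbb Ef|\le\sqrt{\operatorname{Var}f}\le\sqrt{2/n}\,(e\,\mathbb Ef+D\delta).$$
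Now sum over the $2|I|$ choices of $f$, whose means add up to at most $D$. ∎

**The instance.** Let $t$ be the largest perfect square with $5^{-t}\ge\gamma$, so that $t=\Theta(\log(1/\gamma))$. Put
$$\Gamma=2(1-2\zeta)\,4^{-t}/\sqrt t .$$
For small $\gamma$ we have $11\gamma\le\Gamma/20$. Choose $c_0$ so that $n^3\le k^{t/3}$, and take $\gamma$ small enough that $n\ge k$. Suppose that an algorithm $\mathcal A$ contradicts Theorem 4. Below, $o(1)$ refers to $k\to\infty$.

Take $n^3$ sparse LPN samples with $N=k$. For each sample $(S,\beta)$, draw uniform signs $(a_i)_{i\in S}$ subject to $\prod_{i\in S}a_i=\beta$, and form the unit vector $x=t^{-1/2}\sum_{i\in S}a_ie_i$. Arrange these points into a dataset $X$ as in Lemma 11. For $s\in\{\pm1\}^k$, let $C_s=\{s_1e_1,\dots,s_ke_k\}$.

For a function $\psi$ on $\{\pm1\}^k$, let $\|\hat\psi\|_1$ be the sum of the absolute values of its Fourier coefficients, and let $\|\psi\|_2$ be its $L^2$ norm under the uniform measure. The first norm is submultiplicative and bounds $\max_s|\psi(s)|$. Let $s'$ be obtained from $s$ by flipping each coordinate independently with probability $1/4$. Define
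$$(\mathcal N\psi)(s)=\mathbb E_{s'}\psi(s')-\mathbb E\psi ,$$
where the last term is the uniform mean. If $H$ is a subcube that fixes $j$ coordinates, then $|\mathcal N\mathbf 1_H|\le(3/4)^j$ everywhere, and $\mathcal N\mathbf 1_H$ has degree at most $j$ and Fourier $\ell_1$ norm at most $1$.

**From a coreset to a polynomial.** Given $y\in\mathbb R^k$, sort its coordinates by absolute value, obtaining $b_1\ge\dots\ge b_k\ge0$, and set $b_{k+1}=-b_k$. Let $H_j$ be the subcube on which $s_i=-\operatorname{sgn}y_i$ for the first $j$ coordinates in this order. Considering the first coordinate at which $s_i=\operatorname{sgn}y_i$, if there is one, shows that
$$\min_{c\in C_s}\|y-c\|^2=\|y\|^2+1-2\max_is_iy_i=\|y\|^2+1-2b_1+\sum_{j=1}^k2(b_j-b_{j+1})\mathbf 1_{H_j}(s).$$
The coefficients of the indicators are nonnegative. They sum to $2(b_1+b_k)\le4\|y\|\le2\|y\|^2+2$. Summing over $Q$, we obtain in polynomial time a representation
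$$c_Q(C_s)=\text{const}+\sum_HW_H\mathbf 1_H(s),\qquad W_H\ge0,\qquad\sum_HW_H\le c_Q(\{e_1\})+c_Q(\{-e_1\}).\tag{4}$$

Fix a constant $J$ with $5(3/4)^J\le\gamma$. Let $\Phi_Q=\sum W_H\,\mathcal N\mathbf 1_H$, where the sum is restricted to subcubes that fix at most $J$ coordinates. Define
$$\Psi_Q=\begin{cases}\Phi_Q^2&\text{if }\sum_HW_H\le5\text{ and }\|\Phi_Q\|_2\le\Gamma/10,\\0&\text{otherwise.}\end{cases}$$
For every $Q$, the polynomial $\Psi_Q$ is nonnegative, has degree at most $2J$, has mean at most $\Gamma^2/100$, and satisfies $\|\hat\Psi_Q\|_1\le25$. Its coefficients can be computed in polynomial time.

**The distinguisher.** One *run* proceeds as follows.

1. Form $P$ by picking one point from each group of $X$.
2. Draw a uniform $\chi\in\{\pm1\}^k$ and compute $Q=\mathcal A(\chi\odot P)$, where $\odot$ multiplies each point coordinatewise.
3. Return the polynomial $\Psi(s)=\Psi_Q(\chi\odot s)$.

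Let $\Psi_X$ be the expectation of $\Psi$ given $X$. It has at most $(k+1)^{2J}$ nonzero coefficients. By averaging polynomially many runs, the distinguisher estimates $\|\hat\Psi_X\|_1$ to within $\Gamma^2/100$ with probability $1-o(1)$. It answers "planted" if the estimate exceeds $\Gamma^2/10$.

**Lemma 12.** In the null case, $\|\hat\Psi_X\|_1\le\Gamma^2/50$ with probability $1-o(1)$.

*Proof.* The distribution of each point is invariant under sign changes. Hence, when $X$ is averaged out, $\chi\odot P$ and $Q$ are independent of $\chi$. Every nonconstant coefficient of $\Psi$ thus has expectation zero, and the constant coefficient lies in $[0,\Gamma^2/100]$. So $\mathbb E_X\Psi_X$ has Fourier $\ell_1$ norm at most $\Gamma^2/100$.

The map from $P$ to the coefficients of $\Psi$ is $(1,\delta)$-DP. Apply Lemma 11 with $D=25$ and $|I|\le(k+1)^{2J}$. Since $|I|\delta=o(1)$, the expected $\ell_1$ deviation is $o(1)$. Markov's inequality finishes the proof. ∎

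**Lemma 13.** In the planted case, $\|\hat\Psi_X\|_1\ge\Gamma^2/4$ with probability at least $1/2-o(1)$.

*Proof.* Fix $s^*$, and let $\Theta_P$ be the result of applying $\mathcal N$ to the function $s\mapsto c_P(C_s)$. For $k>t$, an input point has squared distance
$$2-\frac2{\sqrt t}+\frac2{\sqrt t}\,\mathbf 1[s_i=-a_i\text{ for all }i\in S]$$
from $C_s$. Therefore
$$\Theta_P(s)=\frac{2\cdot2^{-t}}{\sqrt t}\cdot\frac1n\sum_{x\in P}\Big(\prod_{i\in S}\Big(1-\frac{a_is_i}2\Big)-1\Big).$$

When $X$ is averaged out, the points of $P$ are i.i.d. The product of $a_is_i^*$ over any nonempty proper subset of $S$ has mean zero, and the full product has mean $1-2\zeta$. So $|\mathbb E\,\Theta_P(s^*)|=\Gamma$. By Chebyshev's inequality, $|\Theta_P(s^*)|\ge0.95\Gamma$ with probability $1-o(1)$.

As functions of $s$, the summands are bounded by a constant and have mean zero. Two of them are orthogonal unless their sets $S$ intersect. Hence $\mathbb E\|\Theta_P\|_2^2=O(1/n+t^2/k)$, and $\|\Theta_P\|_2\le\Gamma/20$ with probability $1-o(1)$.

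Call a run *good* if both of these bounds hold and $Q$ satisfies (3) for the input $\chi\odot P$. A run is good with probability at least $2/3-o(1)$. In a good run, (3) and (4) give $\sum_HW_H\le4+10\gamma\le5$. Also, for all $s$,
$$|\Phi_Q(\chi\odot s)-\Theta_P(s)|\le10\gamma+5(3/4)^J\le\Gamma/20 .$$
It follows that $\|\Phi_Q\|_2\le\Gamma/10$, so $\Psi_Q=\Phi_Q^2$ and $\Psi(s^*)\ge(0.9\Gamma)^2$.

By Markov's inequality, with probability at least $1/2-o(1)$ over $X$, a run on $X$ is good with probability at least $1/3$. Every run returns a nonnegative polynomial. For such $X$ we conclude that
$$\|\hat\Psi_X\|_1\ge\Psi_X(s^*)\ge0.27\,\Gamma^2 .\qquad∎$$

By Lemmas 12 and 13, the distinguisher has advantage at least $1/2-o(1)$. It runs in polynomial time and uses $n^3\le k^{t/3}$ samples. This contradicts Assumption 2 and proves Theorem 4. ∎
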